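\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\PMP}{\mathrm{PMP}}
\newcommand{\FPMP}{\mathrm{FPMP}}
\newcommand{\eps}{\varepsilon}

\title[Interpretations in measure-preserving systems]{Interpreting arbitrary structures\\ in measure-preserving systems}
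\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The free probability measure-preserving actions of an infinite amenable group share a single first-order theory, which is stable and eliminates quantifiers. We prove that every non-amenable countable group lies at the opposite extreme: each separable metric structure is interpretable in one of its free, mixing, strongly ergodic actions. The interpretation is affine, and its parameters come from a fixed Bernoulli factor.

It follows that the theory of the free actions of an infinite group with solvable word problem is decidable exactly when the group is amenable. For free groups, and for many other groups, a variant of the construction needs no parameters. For these groups we obtain, for each $k$, continuum many strongly ergodic actions that agree on all sentences with $k$ blocks of quantifiers and have pairwise distinct theories. Weak equivalence is therefore the first level of a hierarchy that does not collapse.
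\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

An action of a countable group on a probability space can be read as a metric structure. The elements are the measurable sets, the atomic formulas give the measures of Boolean combinations of their translates, and the quantifiers are suprema and infima. Sentences with one block of quantifiers record precisely the weak equivalence class of the action, in the sense of Kechris \cite{K}. Allowing the quantifiers to alternate yields the elementary theory. The subject of this paper is how much information that theory can hold.

There are reasons to expect that it holds little. Probability algebras are stable, so in any action every quantifier-free formula is stable. Any two extensions of an action can be amalgamated independently. The complete theories of free actions that have been described in the literature are stable and eliminate quantifiers. We show that, nevertheless, the ergodic actions of any one non-amenable group interpret all separable structures.

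\section*{Background and motivation}

Write $\PMP_\Gamma$ for the theory of the probability measure-preserving systems of a countably infinite group $\Gamma$, and $\FPMP_\Gamma$ for the theory of the free ones. When $\Gamma$ is amenable, $\FPMP_\Gamma$ is complete and stable, and eliminates quantifiers. This was proved for the integers in \cite{BBHU} and in general by Berenstein and Henson. Giraud \cite{G} extended it to hyperfinite actions.

For non-amenable groups the results are more partial. Berenstein, Henson and Ibarluc\'ia \cite{BHI} showed that the existentially closed actions of a free group form an elementary class, again stable and with quantifier elimination. Goldbring, Seward and Tucker-Drob \cite{GST} obtained a model companion for approximately treeable groups. In another direction, Ibarluc\'ia and Tsankov \cite{IT} proved that the distal factors of a strongly ergodic system are algebraic over the empty set.

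Our starting point is the work of Ben Yaacov, Ibarluc\'ia and Tsankov \cite{BIT} on affine logic. They show that $\PMP_\Gamma$ is a simplicial theory whose extremal models are the ergodic systems. The affine theory of an ergodic system is a Bauer theory if the system is strongly ergodic, and a Poulsen theory otherwise. They also identify Bauer theories, in general, with randomizations of arbitrary continuous theories. Ergodic theory thus appears in their work as one example within a much larger framework. Its type spaces are computed in the hyperfinite case, and no description is given of the Bauer theories that come from free strongly ergodic actions. One would like to know what these theories are, and how much of the general framework they account for.

The other main example of \cite{BIT} offers a comparison. Every II$_1$ factor is unstable \cite{FHS}, and the hyperfinite one has a non-computable universal theory \cite{GH}. Both facts rest on non-commutativity of the algebra, which has no counterpart in a measure algebra.

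\section*{Summary of the main results}

Throughout, languages are countable and groups are countably infinite.

\subsection*{The interpretation theorem}
The following is our main result (see Theorem~\ref{th:main}).

\begin{theorem*}
Let $\Gamma$ be a non-amenable group. Every separable metric structure is interpretable in a free, mixing, strongly ergodic $\Gamma$-system, with parameters from a Bernoulli factor.
\end{theorem*}

Thus there is a mixing action of $\Gamma$ that interprets the ring of integers, and another that interprets any prescribed separable II$_1$ factor. By the affine reduction theorem of \cite{BIT}, the interpretations are affine. In this sense, every complete affine theory can be found inside an extreme completion of $\PMP_\Gamma$ (Corollary~\ref{c:affine}).

\subsection*{A dichotomy for countable groups}
Together with the known results on amenable groups, the theorem leaves no intermediate behaviour (see Theorem~\ref{th:dichotomy}). The \emph{depth} of a formula is the number of its nested blocks of quantifiers.

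\begin{theorem*}
The following are equivalent for a group $\Gamma$.
\begin{enumerate}
\item $\Gamma$ is amenable.
\item Some separable structure is not interpretable, with parameters, in any free ergodic $\Gamma$-system.
\item For each free ergodic $\Gamma$-system there is $k$ such that, in this system, every formula is a uniform limit of formulas of depth $k$.
\end{enumerate}
If $\Gamma$ is finitely generated with solvable word problem, they are also equivalent to:
\begin{enumerate}[resume]
\item $\FPMP_\Gamma$ is decidable.
\end{enumerate}
\end{theorem*}

\subsection*{Between weak equivalence and conjugacy}
Aaserud and Popa \cite{AP} studied a chain of three relations on actions: approximate conjugacy, conjugacy of ultrapowers, and weak equivalence. Elementary equivalence lies between the last two. We separate it from both ends of the chain (see Theorems~\ref{th:hierarchy} and~\ref{th:OE}).

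\begin{theorem*}
Let $\Gamma$ be a non-abelian free group or, more generally, an acylindrically hyperbolic group with no non-trivial finite normal subgroup. For every $k\geq 1$ there are continuum many free, strongly ergodic $\Gamma$-systems that agree on all sentences of depth $k$ and are pairwise not elementarily equivalent.
\end{theorem*}

\begin{theorem*}
Every non-amenable group has continuum many free, mixing, strongly ergodic systems that are all elementarily equivalent, and of which no two are orbit equivalent or approximately conjugate.
\end{theorem*}

The existence of continuum many orbit inequivalent actions is due to Gaboriau and Popa \cite{GP} for free groups, to Ioana \cite{I} for groups containing them, and to Epstein \cite{E} in general. Our proof ends, like theirs, with a separability argument, but it makes no use of relative property~(T).

\subsection*{The method}
A graph is encoded by a vector space over $\mathbf F_2$ with two distinguished bases. Each basis determines a noise operator on the dual group. By the theorem of Friedgut, Kalai and Naor \cite{FKN}, the basis can be recovered robustly as the set of balanced Boolean functions that best resist this noise. This is the dictatorship test familiar from hardness of approximation (see \cite{KKMO}). We realize both operators in a tree-indexed Markov chain whose state algebra is definable because of a spectral gap.

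To transfer the chain to an arbitrary non-amenable group, we use the theorem of Gaboriau and Lyons \cite{GL} and a form of Epstein's co-induction \cite{E}. An orbit then contains many trees, and the labels on neighbouring trees could produce false solutions of the test. We exclude these by randomizing the trees so that they become almost malnormal. A theorem of Chifan and Ioana \cite{CI} then controls the dependence on the base.

\subsection*{Scope}
The systems are built for the purpose, and our results say nothing about the theories of familiar actions such as Bernoulli shifts. For a general non-amenable group we do not know how to remove the parameters. Both points are recorded as questions at the end.

\part{The construction}

\section{Preliminaries about systems and interpretations}

\subsection{Systems}
We refer to \cite{BBHU} for continuous logic and to \cite{K} for ergodic theory. A \emph{$\Gamma$-system} is a measure-preserving action of $\Gamma$ on a standard probability space $(X,\mu)$. The associated structure $\cX$ is the measure algebra, with a function symbol for each element of $\Gamma$. We discard invariant null sets without comment. A predicate is \emph{definable over} a set if it is a uniform limit of formulas with parameters from that set.

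Quantifier-free formulas have \emph{depth} $0$. A formula has depth $k+1$ if it is a continuous combination of formulas $\sup_{\bar y}\varphi$, where $\varphi$ has depth $k$ and $\bar y$ is a finite, possibly empty, tuple. Two systems are \emph{$k$-equivalent} if they agree on all sentences of depth $k$. For $k=1$ this is weak equivalence \cite[Lemma~2.6]{IT}.

\begin{remark}\label{r:full}
Let $Z$ be a free factor of $X$, and let $\sigma$ belong to the full group of $Z$. There is a partition $(Z_\gamma)_{\gamma\in\Gamma}$ of $Z$ with $\sigma=\gamma$ on $Z_\gamma$, and the same rule defines $\sigma$ on $X$. Since $\sigma(a)=\bigcup_\gamma\gamma(a\cap Z_\gamma)$, the map $\sigma$ is a uniform limit of terms with parameters in $\cZ$. Neither the terms nor the rate of convergence depend on $X$.
\end{remark}

A system is \emph{strongly ergodic} if the variance tends to $0$ along every uniformly bounded, asymptotically invariant sequence of functions. When the group has a finite generating set $S$, this means that for every $\eps>0$ there is $L$ such that
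\begin{equation}\label{eq:strong}
\operatorname{Var}(u)\leq\eps+L\sum_{s\in S}\|u\circ s-u\|_2^2\qquad\text{whenever }|u|\leq 1 .
\end{equation}

Say that a unitary representation is \emph{of regular type} if it is contained in a multiple of the regular representation. This property is preserved by restriction to subgroups and by tensoring with an arbitrary representation. It holds for the functions of mean zero on a Bernoulli shift. If the group is non-amenable and generated by a finite set $S$, there is $C$ such that
\begin{equation}\label{eq:kesten}
\|v\|^2\leq C\sum_{s\in S}\|sv-v\|^2
\end{equation}
for all vectors $v$ in representations of regular type. In particular, Bernoulli shifts of non-amenable groups are strongly ergodic.

\subsection{Interpretations and codes}
An imaginary sort is the completed quotient of a power of a structure by a definable pseudometric. A structure is \emph{interpretable} in $\cX$ if it is isomorphic to a definable subset of an imaginary sort, equipped with definable predicates. Interpretations can be composed. Graphs are simple and undirected, and adjacency is written $\sim$.

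\begin{lemma}\label{l:graphs}
Every separable metric structure is interpretable without parameters in a non-empty countable graph.
\end{lemma}
\begin{proof}
Replace each function symbol $F$ by the predicate $d(F(\bar x),y)$, and fix a dense sequence $(m_n)$. Let $S\subseteq\N$ be the set of codes of the true inequalities $P(m_{n_1},\dots,m_{n_l})>q$, with $P$ a predicate symbol and $q$ rational. In $(\N,+,\cdot,S)$, each function $\bar n\mapsto P(m_{n_1},\dots,m_{n_l})$ is a uniform limit of formulas. This includes the metric, and the completed quotient is the given structure. Finally, a countable classical structure in a finite language is interpretable in a countable graph \cite[Thm.~5.5.1]{H}.
\end{proof}

We will present interpretations of graphs in a form that tolerates errors.

\begin{defn}
Let $H$ be a non-empty graph and let $0\leq\eps<1/2$. A triple of functions $\delta\colon\cX\to[0,1]$ and $e,r\colon\cX^2\to[0,1]$ is an \emph{$\eps$-code} for $H$ if there is a map $\pi\colon\{\delta>\eps\}\to H$ such that:
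\begin{enumerate}
\item $\pi$ maps $\{\delta\geq1-\eps\}$ onto $H$;
\item for $a,b$ in the domain of $\pi$, the numbers $e(a,b)$ and $r(a,b)$ are within $\eps$ of the truth values of $\pi a=\pi b$ and $\pi a\sim\pi b$, respectively.
\end{enumerate}
Here true is $1$ and false is $0$.
\end{defn}

Given any such triple of functions, we translate formulas about graphs as follows:
\begin{gather*}
(x=y)^*=e(x,y),\qquad (x\sim y)^*=r(x,y),\qquad(\neg\phi)^*=1-\phi^*,\\
(\phi\wedge\psi)^*=\min(\phi^*,\psi^*),\qquad(\exists y\,\phi)^*=\sup_y\min(\delta(y),\phi^*).
\end{gather*}

\begin{lemma}\label{l:codes}
Let $N$ be the set $\{\delta>1/2\}$, with $=$ and $\sim$ interpreted by the relations $e>1/2$ and $r>1/2$.
\begin{enumerate}
\item For $\bar a$ in $N$, if $\phi^*(\bar a)>1/2$ then $N\models\phi(\bar a)$, and if $\phi^*(\bar a)<1/2$ then $N\models\neg\phi(\bar a)$.
\end{enumerate}
Suppose now that $(\delta,e,r)$ is an $\eps$-code for $H$.
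\begin{enumerate}[resume]
\item For $\bar a$ in the domain of $\pi$, the number $\phi^*(\bar a)$ is within $\eps$ of the truth value of $\phi(\pi\bar a)$ in $H$.
\item The triple determines $H$ up to isomorphism.
\item If $\eps+\eta<1/2$, every triple at uniform distance at most $\eta$ from $(\delta,e,r)$ is an $(\eps+\eta)$-code for $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two items are proved by induction, and only the quantifier needs comment. For (i), if $(\exists y\,\phi)^*>1/2$, then some $b\in N$ has $\phi^*(b)>1/2$. If $(\exists y\,\phi)^*<1/2$, then every $b\in N$ has $\phi^*(b)<1/2$.

For (ii), a witness in $H$ has the form $\pi b$ with $\delta(b)\geq1-\eps$, which gives $(\exists y\,\phi)^*\geq1-\eps$. If there is no witness, then every $b$ satisfies $\delta(b)\leq\eps$ or $\phi^*(b)\leq\eps$.

For (iii), the map $\pi$ identifies $H$ with the quotient of $N$ by the relation $e>1/2$. For (iv), restrict $\pi$.
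\end{proof}

\begin{lemma}\label{l:interpret}
If $H$ has a $0$-code consisting of predicates definable over a set $A$, then $H$ is interpretable in $\cX$ over $A$.
\end{lemma}
\begin{proof}
Let $\beta(x,w)=\min(\delta(x),\delta(w),e(x,w))$, and consider the definable pseudometric $\rho(x,y)=\sup_w|\beta(x,w)-\beta(y,w)|$. It equals $|\delta(x)-\delta(y)|$ when $\pi x$ and $\pi y$ are defined and equal, and $\max(\delta(x),\delta(y))$ in all other cases. Hence the $\rho$-distance to $\{\delta=1\}$ is $1-\delta$, and the image of this set in the quotient is definable. The map $\pi$ identifies this image with $H$, carrying the discrete metric. The predicate $\min(\delta(x),\delta(y),r(x,y))$ is $\rho$-Lipschitz and defines adjacency on it.
\end{proof}

\section{Frames}

From now until Section~\ref{s:games}, $\Gamma$ is non-amenable. Let $(Z,\nu)$ be the Bernoulli shift $[0,1]^\Gamma$. We write $G$ for a free product of five cyclic groups $\langle\sigma_0\rangle,\dots,\langle\sigma_4\rangle$, either all infinite or all of order two. Its subgroup
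\[
\Lambda=\langle\sigma_2,\sigma_3,\sigma_4\rangle
\]
is non-amenable in both cases.

\begin{defn}\label{d:frame}
A \emph{frame} for $\Gamma$ consists of a free action of $G$ on $Z$ by elements of the full group of $\Gamma$, and a $\Lambda$-invariant set $E\subseteq Z$ of positive measure, such that:
\begin{enumerate}
\item for every $\gamma\in\Gamma$ and almost every $z$ with $\gamma z\notin Gz$, the set
\[
\{y\in Gz:\gamma y\in G\gamma z\}
\]
is finite;
\item the action of $\Lambda$ on $E$, with the normalized measure $\nu_E$, is strongly ergodic.
\end{enumerate}
The frame is \emph{plain} if $G$ acts as a subgroup of $\Gamma$ and $E=Z$. It is \emph{sparse} if $\nu\{z:\gamma z\in Gz\}\to0$ as $\gamma\to\infty$.
\end{defn}

\begin{prop}\label{p:plain}
Every acylindrically hyperbolic group with no non-trivial finite normal subgroup has a plain frame.
\end{prop}
\begin{proof}
Such a group has a hyperbolically embedded free subgroup $G$ of rank five, and hyperbolically embedded subgroups are almost malnormal \cite[Thm.~2.24, Prop.~4.33]{DGO}. That is, $G\cap\gamma^{-1}G\gamma$ is finite for $\gamma\notin G$, which is condition~(i). Condition (ii) holds because $Z$ is also a Bernoulli shift of $\Lambda$.
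\end{proof}

For general groups we rely on two theorems.

\begin{description}
\item[Gaboriau--Lyons {\cite{GL}}] If $\Gamma$ is non-amenable, the full group of $[0,1]^\Gamma$ contains a free action of the free group of rank two.
\item[Chifan--Ioana {\cite[Thm.~1]{CI}}] For every subrelation of the orbit relation of $[0,1]^\Gamma$, there is a countable partition into invariant sets such that the subrelation is hyperfinite on one of them (possibly null) and strongly ergodic on each of the others.
\end{description}

\begin{theorem}\label{th:frame}
Every non-amenable group has a sparse frame.
\end{theorem}
\begin{proof}
Write $Z=Z_0\times([0,1]^5)^\Gamma$, where $Z_0=[0,1]^\Gamma$. By the Gaboriau--Lyons theorem, the full group of $Z_0$ contains a free action of a free group with basis $t_0,\dots,t_4$. The orbits of $t_j$ are infinite, so they can be measurably partitioned into sets of ten points \cite[Prop.~7.4]{KM}. Lift the $t_j$ and these partitions to $Z$, and call the pieces the \emph{blocks of colour $j$}.

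Join any two distinct points of a block by an edge of its colour. A path is \emph{reduced} if consecutive edges have different colours. Since the $t_j$ act freely, two points are joined by at most one reduced path, and such a path has at most one edge in each block. The number of reduced paths of length $n\geq1$ from a given point is
\[
N_n=5\cdot4^{n-1}\cdot9^n .
\]

Each point $z$ carries five labels in $[0,1]$, namely the coordinates of its second component at the identity. Order every block of colour $j$ by the $j$-th label. Let $\sigma_j$ exchange its first point with the second, the third with the fourth, and so on. These involutions belong to the full group, and they generate a free action of the free product $G$ of five groups of order two. A point $y$ lies in $Gz$ if and only if there is a reduced path from $z$ to $y$ all of whose edges are matched.

Condition on the $Z_0$-coordinate of $z$, and identify $\Gamma z$ with $\Gamma$. The blocks are then fixed, and their matchings are independent and uniform. A given edge is matched with probability $1/9$. Two disjoint edges in one block are both matched with probability $1/63$. Consequently, two disjoint reduced paths of lengths $n$ and $n'$ are entirely matched with probability at most $7^{-n-n'}$.

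Fix $\gamma$. For $y\in\Gamma z\setminus\{z\}$, let $n(y)$ be the length of the reduced path from $z$ to $y$, and $n'(y)$ the length of the one from $\gamma z$ to $\gamma y$. A missing path has length $\infty$. If $\gamma z\notin Gz$, $y\in Gz$ and $\gamma y\in G\gamma z$, then both paths are matched. They are also disjoint, as they lie in different $G$-orbits. By Cauchy--Schwarz, the expected number of such $y$ is at most
\[
\sum_y7^{-n(y)}7^{-n'(y)}\leq\sum_{n\geq1}N_n49^{-n}<\infty .
\]
This proves condition (i) of Definition~\ref{d:frame}.

Similarly, the conditional probabilities of the events $\gamma z\in Gz$, for $\gamma\in\Gamma$, have squares summing to $1+\sum_nN_n81^{-n}<\infty$. By Jensen's inequality, the unconditional probabilities are square summable as well, which gives sparseness.

Finally, $\Lambda$ is non-amenable and acts freely, so its orbit relation is not hyperfinite on any invariant set of positive measure. The Chifan--Ioana theorem provides the set $E$.
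\end{proof}

\section{The system attached to a graph}

Fix a frame, and let $H$ be a countable graph.

\subsection{Two bases}
Let $V$ be the vector space over $\mathbf F_2$ whose basis $D_0$ consists of the vertices and the edges of $H$. We obtain a second basis $D_1$ by keeping the vertices and replacing every edge $h=\{u,v\}$ by the vector $h+u+v$.

\begin{lemma}\label{l:bases}
The set of vertices is $D_0\cap D_1$. Two distinct vertices $u,v$ are adjacent if and only if $u+v=d+d'$ for some $d\in D_0\setminus\{u,v\}$ and $d'\in D_1$.
\end{lemma}
\begin{proof}
The first assertion is clear. If $d$ is a third vertex, then $u+v+d\notin D_1$. If $d$ is an edge, then $u+v+d\in D_1$ exactly when $d=\{u,v\}$.
\end{proof}

Let $K$ be the compact group of homomorphisms $V\to\{\pm1\}$, with its Haar measure, and put $\chi_v(k)=k(v)$. The functions $\chi_v$, for $v\in V$, form an orthonormal basis of $L^2(K)$. For each $i\in\{0,1\}$, the $\chi_d$ with $d\in D_i$ are independent uniform signs.

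Let $\eta_i$ be the probability measure on $K$ under which the $\chi_d$, for $d\in D_i$, are independent with mean $1/2$. Convolution by $\eta_i$ is the \emph{noise operator} $T_i$. It satisfies
\begin{equation}\label{eq:noise}
T_i\chi_v=2^{-|v|_i}\chi_v,
\end{equation}
where $|v|_i$ is the number of non-zero coordinates of $v$ in the basis $D_i$.

\subsection{The extension}
On a $G$-orbit $O\subseteq Z$, the edges $\{y,\sigma_jy\}$ form a tree. We define a random labelling $\xi\colon O\to K$ as follows. Give one point a Haar distributed label. Then choose the increments $\xi(y)\xi(\sigma_jy)$ along the edges independently, with law $\eta_j$ if $j\in\{0,1\}$, and equal to $1$ if $j\geq2$. As $K$ has exponent two, no orientation of the edges is needed. The law of $\xi$ does not depend on the starting point, and $\xi$ is constant on $\Lambda$-orbits.

\begin{defn}
Let $X_H$ be the space of pairs $(z,\xi)$, with $z\in Z$ and $\xi\colon\Gamma z\to K$. To sample its measure $\mu$, choose $z$ according to $\nu$, and then label the $G$-orbits in $\Gamma z$ independently, as above. The group $\Gamma$ acts by $\gamma(z,\xi)=(\gamma z,\xi)$.
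\end{defn}

The Borel structure comes from identifying $X_H$ with $Z\times K^\Gamma$. The action preserves $\mu$ because the law of $\xi$ depends only on the orbit of $z$. It is free because it extends $Z$. The group $G$ acts on $X_H$ by the same formula. We write $\mu_E$ for $\mu$ conditioned on $z\in E$.

Let $\kappa(z,\xi)=\xi(z)$. This variable is Haar distributed and independent of $z$, so the functions of $(z,\kappa)$ form a subspace
\[
\cH_0\cong L^2(Z\times K)
\]
of $L^2(X_H)$. It is invariant under $\Lambda$, which acts on the first variable only. For $g\in\cH_0$ we write $g_z=g(z,\cdot)$. By construction, for $g,g'\in\cH_0$ and $i\in\{0,1\}$,
\begin{equation}\label{eq:corr}
\mathbf E\bigl[\,g\cdot(g'\circ\sigma_i)\mid z\,\bigr]=\langle T_ig_z,\,g'_{\sigma_iz}\rangle_{L^2(K)} .
\end{equation}
All functions are real-valued.

\part{Recovering the graph}

\section{A relative spectral gap}

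Let $P$ be the conditional expectation onto $\cH_0$, and put
\[
\cE(f)=\sum_{j=2}^4\|f\circ\sigma_j-f\|_2^2 .
\]
Let $C$ be the constant of \eqref{eq:kesten} for $\Lambda$ and its three generators.

\begin{prop}\label{p:gap}
For every countable graph $H$ and every $f\in L^2(X_H)$, we have $\|f-Pf\|_2^2\leq C\cE(f)$.
\end{prop}
\begin{proof}
Let $\cH_1\supseteq\cH_0$ be the space of functions of $z$ and $\xi{\restriction}_{Gz}$. The three spaces $\cH_0$, $\cH_1\ominus\cH_0$ and $\cH_1^\perp$ are $\Lambda$-invariant, so $\cE$ is additive along this decomposition. It is enough to prove $\|f\|_2^2\leq C\cE(f)$ on each of the last two.

Identify $Gz$ with $G$ by $g\mapsto gz$. The labelling $\xi{\restriction}_{Gz}$ is given by $\kappa$ together with the increments along the edges $\{g,\sigma_ig\}$, $i\in\{0,1\}$. These variables are independent of one another and of $z$. The group $\Lambda$ fixes $\kappa$ and permutes these edges by right multiplication. It permutes them freely, since a non-trivial element fixing $\{g,\sigma_ig\}$ equals $g^{-1}\sigma_ig$, which is not in $\Lambda$. Thus $\cH_1=\cH_0\otimes L^2(B)$ for a Bernoulli shift $B$ of $\Lambda$. Hence $\cH_1\ominus\cH_0$ is of regular type, and \eqref{eq:kesten} applies.

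To treat $\cH_1^\perp$, consider the space
\[
\Omega=\{(z,O):O\subseteq\Gamma z\text{ is a $G$-orbit and }O\neq Gz\},
\]
with the $\sigma$-finite measure given by $\nu$ and the counting measure in the second variable. The group $G$ acts on $\Omega$ by $g(z,O)=(gz,O)$, freely and preserving the measure. The space $\Omega$ is covered by the countably many sets
\[
\Omega_\gamma=\{(z,G\gamma z):\gamma z\notin Gz\}.
\]
Condition (i) of Definition~\ref{d:frame} says that each $\Omega_\gamma$ meets almost every $G$-orbit in a finite set. In each orbit, take the first $\Omega_\gamma$ that meets it, and then the least point of the intersection in some Borel linear order. These points form a measurable fundamental domain. Therefore $L^2(\Omega)$ is of regular type.

We now pass from $\cH_1^\perp$ to $L^2(\Omega)$, much as one does for generalized Bernoulli shifts (compare \cite{KT}). Given $z$, the law of $\xi$ is a product over the $G$-orbits in $\Gamma z$. Hence $f(z,\cdot)$ has an orthogonal decomposition $\sum_Af_{z,A}$, where $A$ ranges over the finite sets of $G$-orbits other than $Gz$. The term $f_{z,A}$ depends only on the labels on $Gz$ and on the members of $A$, and it has mean zero with respect to each member of $A$. The subspaces in this decomposition are the same for $z$ and for $gz$, when $g\in G$.

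Suppose that $f\perp\cH_1$, which means that $f_{z,\emptyset}=0$. Define
\[
u(z,O)=\Bigl(\sum_{A\ni O}\frac{\|f_{z,A}\|_2^2}{|A|}\Bigr)^{1/2}.
\]
Then $\|u\|_2=\|f\|_2$. By the triangle inequality,
\[
|u(gz,O)-u(z,O)|^2\leq\sum_{A\ni O}\frac{\|f_{gz,A}-f_{z,A}\|_2^2}{|A|},
\]
so $\|u\circ g-u\|_2\leq\|f\circ g-f\|_2$ for every $g\in G$. Applying \eqref{eq:kesten} to $u$ completes the proof.
\end{proof}

\begin{cor}\label{c:ergodic}
The system $X_H$ is strongly ergodic. If the frame is sparse, then $X_H$ is mixing.
\end{cor}
\begin{proof}
Let $(f_n)$ be uniformly bounded and asymptotically $\Gamma$-invariant. So is $\mathbf E[f_n\mid z]$, which is therefore asymptotically constant. After subtracting it, we may assume that $\mathbf E[f_n\mid z]=0$, and we must show that $\|f_n\|_2\to0$. By Remark~\ref{r:full} and boundedness, the sequence is asymptotically invariant under each $\sigma_j$. By Proposition~\ref{p:gap}, $\|f_n-Pf_n\|_2\to0$. Using \eqref{eq:noise} and \eqref{eq:corr}, we get
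\[
\|f_n\|_2^2=\langle Pf_n,(Pf_n)\circ\sigma_0\rangle+o(1)\leq\tfrac12\|f_n\|_2^2+o(1),
\]
as required.

Now assume that the frame is sparse. Let $Q\subseteq\Gamma$ be finite, and let $f,f'$ be bounded functions of $z$ and $\xi{\restriction}_{Qz}$. As $Q$ varies, such functions are dense in $L^2$. The probability that some $G$-orbit meets both $Qz$ and $Q\gamma z$ tends to $0$ as $\gamma\to\infty$. Outside this event, $f\circ\gamma$ and $f'$ are independent given $z$. So $\int(f\circ\gamma)f'$ differs by $o(1)$ from the same expression for $\mathbf E[f\mid z]$ and $\mathbf E[f'\mid z]$. We conclude because $Z$ is mixing.
\end{proof}

\section{The interpretation theorem}

For $a\in\cX_H$, let $f_a$ be the function equal to $1$ on $a$ and to $-1$ elsewhere. For $d\in V$, let $a_d=\{\chi_d\circ\kappa=1\}$. For $i\in\{0,1\}$, define
\[
\theta_i(a)=\cE(f_a)+\Bigl|\int f_a\,d\mu_E\Bigr|+\Bigl|\int f_a\cdot(f_a\circ\sigma_i)\,d\mu_E-\frac12\Bigr| .
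\]
Each term is expressed through the measures of Boolean combinations of $a$, $E$ and the sets $\sigma_j^{-1}a$. By Remark~\ref{r:full}, $\theta_i$ is definable over $\cZ$, uniformly in $H$. For a plain frame it is a quantifier-free formula without parameters.

\begin{prop}\label{p:test}
Let $i\in\{0,1\}$.
\begin{enumerate}
\item If $d\in D_i$, then $\theta_i(a_d)=0$.
\item For every $\eps>0$ there is $\eta>0$, independent of $H$, with the following property. If $\theta_i(a)<\eta$, then for some $d\in D_i$, the set $a$ or its complement is within $\eps$ of $a_d$ with respect to $\mu_E$.
\end{enumerate}
\end{prop}
\begin{proof}
The function $\chi_d\circ\kappa$ is $\Lambda$-invariant and has mean zero given $z$. So (i) follows from \eqref{eq:noise} and \eqref{eq:corr}.

For (ii), consider a sequence of graphs $H$ and sets $a\in\cX_H$ along which $\theta_i(a)\to0$. We omit the index. Let $f=f_a$ and $g=Pf$. Then $|g|\leq1$ and $\cE(g)\leq\cE(f)=o(1)$. By Proposition~\ref{p:gap}, $\|f-g\|_2=o(1)$.

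Define $h\in L^2(K)$ by $h(k)=\int g(z,k)\,d\nu_E(z)$. Apply \eqref{eq:strong}, for the action of $\Lambda$ on $E$, to each function $g(\cdot,k)$, and integrate over $k$. The constants in \eqref{eq:strong} depend only on the frame, so we obtain
\begin{equation}\label{eq:fh}
\|f-h\circ\kappa\|_{L^2(\mu_E)}=o(1).
\end{equation}
In particular, $\int h=o(1)$. Moreover, by \eqref{eq:corr},
\begin{align*}
\frac12&=\int(h\circ\kappa)\cdot(g\circ\sigma_i)\,d\mu_E+o(1)\\
&=\int\langle T_ih,g_{\sigma_iz}\rangle\,d\nu_E(z)+o(1)\leq\|T_ih\|_2+o(1).
\end{align*}
Let $\ell=\sum_{d\in D_i}c_d\chi_d$ be the projection of $h$ on the span of the $\chi_d$, $d\in D_i$. Since $\|h\|_2\leq1$, formula \eqref{eq:noise} gives
\[
\tfrac14\leq\tfrac14\|\ell\|_2^2+\tfrac1{16}\bigl(1-\|\ell\|_2^2\bigr)+o(1).
\]
Hence $\|\ell\|_2\to1$ and $\|h-\ell\|_2\to0$, so \eqref{eq:fh} holds with $\ell$ in place of $h$.

It remains to apply the qualitative form of the Friedgut--Kalai--Naor theorem \cite{FKN}, whose proof we recall. By Khintchine's inequality, $\|\ell\|_6$ is bounded by an absolute constant. By H\"older's inequality, $f-\ell\circ\kappa$ therefore tends to $0$ in $L^4(\mu_E)$ as well. As $f^4=1$, it follows that
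\[
1+o(1)=\int\ell^4=3\|\ell\|_2^4-2\sum_dc_d^4 .
\]
Thus $\sum_dc_d^4\to1$. Since $\sum_dc_d^2\leq1$, we get $\max_dc_d^2\to1$. For the maximizing $d$ and the appropriate sign, $f\mp\chi_d\circ\kappa$ tends to $0$ in $L^2(\mu_E)$, which proves (ii).
\end{proof}

\begin{theorem}\label{th:code}
There are predicates $\delta,e,r$, definable over $\cZ$ uniformly in $H$, that form a $0$-code for $H$ in $\cX_H$, for every non-empty countable graph $H$. If the frame is plain, they are formulas without parameters.
\end{theorem}
\begin{proof}
Take $\eta$ from Proposition~\ref{p:test} for $\eps=1/32$ and both values of $i$. Write $[t]=\max(0,\min(1,t))$, and set
\[
\tau_i(x)=\bigl[1-\theta_i(x)/\eta\bigr],\qquad
c(x_1,\dots,x_n)=\Bigl[\,2\Bigl|\int f_{x_1}\cdots f_{x_n}\,d\mu_E\Bigr|-\frac12\Bigr].
\]
We have $\tau_i(a_d)=1$ for $d\in D_i$. If $\tau_i(a)>0$, there is $d(a)\in D_i$ such that $f_a$ agrees with $\pm\chi_{d(a)}\circ\kappa$ outside a set of $\mu_E$-measure at most $1/32$. By orthogonality of the characters, at most one vector of $V$ has this property, so $d(a)$ does not depend on $i$.

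Suppose that $n\leq4$ and that $d(a_1),\dots,d(a_n)$ are defined. Replacing each $f_{a_l}$ by the corresponding signed character changes the integral in $c$ by at most $1/4$. Hence $c(a_1,\dots,a_n)$ equals $1$ if $\sum_ld(a_l)=0$, and equals $0$ otherwise.

Now define $\delta=\min(\tau_0,\tau_1)$, $e(x,y)=c(x,y)$, and
\begin{multline*}
r(x,y)=\sup_{w,w'}\ \min\bigl(\tau_0(w),\ \tau_1(w'),\ c(x,y,w,w'),\\
1-c(x,y),\ 1-c(x,w),\ 1-c(y,w)\bigr).
\end{multline*}
If $\delta(a)>0$, then $d(a)\in D_0\cap D_1$ is a vertex, and we let $\pi a=d(a)$. Every vertex $u$ equals $\pi a_u$, and $\delta(a_u)=1$. On the domain of $\pi$, the predicate $e$ gives the truth value of equality.

Finally, let $\pi a=u$ and $\pi b=v$. If $r(a,b)>0$, then $u\neq v$ and $u+v=d+d'$ for some $d\in D_0\setminus\{u,v\}$ and $d'\in D_1$. Conversely, if $u\neq v$ and such $d,d'$ exist, then $w=a_d$ and $w'=a_{d'}$ show that $r(a,b)=1$. By Lemma~\ref{l:bases}, $r(a,b)$ is the truth value of $u\sim v$.
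\end{proof}

\begin{theorem}[Interpretation]\label{th:main}
Let $\Gamma$ be a non-amenable group and let $M$ be a separable metric structure.
\begin{enumerate}
\item There is a free, mixing, strongly ergodic extension of the Bernoulli shift $Z$ in which $M$ is interpretable over $\cZ$.
\item If $\Gamma$ has a plain frame, there is a free, strongly ergodic $\Gamma$-system in which $M$ is interpretable without parameters.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{l:graphs}, $M$ is interpretable in a countable graph $H$. By Theorem~\ref{th:code} and Lemma~\ref{l:interpret}, $H$ is interpretable in $\cX_H$. For (i), build $X_H$ from the sparse frame of Theorem~\ref{th:frame}. For (ii), build it from the plain frame. The ergodic properties are given by Corollary~\ref{c:ergodic}.
\end{proof}

\begin{cor}\label{c:affine}
Let $\Gamma$ be non-amenable. Every complete affine theory has a model that is interpreted in an extremal model of $\PMP_\Gamma$ by affine definable predicates with parameters.
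\end{cor}
\begin{proof}
Apply the theorem to a separable model, and let $\cX$ be the resulting system. By \cite[\S28]{BIT}, $\cX$ is an extremal model of $\PMP_\Gamma$, and strong ergodicity makes its affine theory a Bauer theory. By \cite[\S15]{BIT}, in an extremal model of a Bauer theory every continuous formula is a uniform limit of affine formulas.
\end{proof}

\section{Back-and-forth equivalence}\label{s:games}

We now bound from above what formulas of a given depth can see in $\cX_H$.

Let $H,H'$ be graphs, and let $p\colon A\to A'$ be a bijection between finite sets of their vertices. Consider a game of $k$ rounds. In each round, the first player names a finite tuple in one of the graphs, and the second answers with a tuple of the same length in the other. The second player wins if $p$, together with the pairs played, is an isomorphism of induced subgraphs. If she has a winning strategy, we call $p$ a \emph{$k$-map}. We write $H\equiv_kH'$ if the empty map is a $k$-map. Playing componentwise shows that $\equiv_k$ is preserved by disjoint unions.

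For finite $A\subseteq H$, let $V_A\subseteq V$ be spanned by the vertices and edges of the induced subgraph on $A$. For each $i$, the set $D_i\cap V_A$ is a basis of $V_A$, and it is the $i$-th basis attached to that subgraph. Restriction to $V_A$ therefore sends the Haar measure and the measures $\eta_i$ to their counterparts for $A$. Restricting all labels thus realizes $\cX_A$ as a substructure of $\cX_H$ containing $\cZ$. These substructures form a directed family with dense union. A $0$-map $p$ induces an isomorphism $p_*\colon\cX_A\to\cX_{A'}$, which fixes $\cZ$ and sends $a_u$ to $a_{p(u)}$.

\begin{prop}\label{p:games}
If $p\colon A\to A'$ is a $k$-map between countable graphs $H$ and $H'$, then $\varphi^{\cX_H}(\bar a)=\varphi^{\cX_{H'}}(p_*\bar a)$ for every formula $\varphi$ of depth $k$ and every $\bar a$ in $\cX_A$. In particular, if $H\equiv_kH'$, then $\cX_H$ and $\cX_{H'}$ are $k$-equivalent.
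\end{prop}
\begin{proof}
For $k=0$ this holds because $p_*$ is an isomorphism. Let $p$ be a $(k+1)$-map, and let $\varphi=\sup_{\bar y}\psi(\bar x,\bar y)$ with $\psi$ of depth $k$. The supremum in $\cX_H$ can be computed over the tuples $\bar b$ that lie in $\cX_B$ for some finite $B\supseteq A$. Given such $B$, extend $p$ to a $k$-map $q$ with domain $B$. By induction,
\[
\psi^{\cX_H}(\bar a,\bar b)=\psi^{\cX_{H'}}(p_*\bar a,q_*\bar b)\leq\varphi^{\cX_{H'}}(p_*\bar a).
\]
This gives one inequality, and the other follows by symmetry.
\end{proof}

We apply this to a standard family of rooted trees $U_n\subseteq W_n$. A \emph{branch} of a rooted tree is the subtree at a child of the root. Let $U_0$ be a single point, and let $W_0$ be a root with countably infinitely many leaves. The tree $U_{n+1}$ has countably infinitely many branches, all isomorphic to $W_n$. The tree $W_{n+1}$ is obtained from it by adding countably infinitely many branches isomorphic to $U_n$.

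\begin{lemma}\label{l:trees}
\leavevmode
\begin{enumerate}
\item Every finite restriction of the inclusion $U_n\to W_n$ is an $n$-map.
\item Some first-order formula $\phi_n(x)$ holds of the root of $W_n$ and fails of the root of $U_n$, in any graph having these trees among its components.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (i) by induction, always matching the roots. The case $n=0$ is clear. In the game for $n+1$, consider the finitely many branches that meet the initial position or the first move. Match those of type $W_n$ with themselves. Match each one of type $U_n$ with an unused branch of $U_{n+1}$, through the inclusion $U_n\subseteq W_n$. This determines the answer. Extend the matching arbitrarily to a bijection between all the branches. By induction, the second player can continue for $n$ rounds on each matched pair.

For (ii), take $x$ as the root of its component. Let $\phi_0$ say that a vertex has a child, and let $\phi_{n+1}$ say that it has a child at which $\phi_n$ fails.
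\end{proof}

For a set $I$ of positive integers, let $F_I$ be the forest with one component for each $n\geq1$, equal to $W_n$ if $n\in I$ and to $U_n$ otherwise.

\begin{lemma}\label{l:forests}
If $I$ and $J$ agree below $k$, then $F_I\equiv_kF_J$. If $I\neq J$, then $F_I$ and $F_J$ are not elementarily equivalent.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{l:trees}(i). For the second, compute eccentricities within components. The root of the $n$-th component is the only vertex of eccentricity $n+1$ all of whose neighbours have larger eccentricity. It is thus definable, by a formula independent of $I$, and it satisfies $\phi_n$ if and only if $n\in I$.
\end{proof}

\part{Applications}

\section{A dichotomy for countable groups}

A theory is \emph{decidable} if the supremum of the values of a sentence in its models can be computed to any prescribed precision. Here sentences are built with rational piecewise linear connectives.

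\begin{theorem}\label{th:dichotomy}
The following are equivalent for a countably infinite group $\Gamma$.
\begin{enumerate}
\item $\Gamma$ is amenable.
\item Some separable structure is not interpretable, with parameters, in any free ergodic $\Gamma$-system.
\item For each free ergodic $\Gamma$-system there is $k$ such that, in this system, every formula is a uniform limit of formulas of depth $k$.
\end{enumerate}
If $\Gamma$ is finitely generated with solvable word problem, they are also equivalent to:
\begin{enumerate}[resume]
\item $\FPMP_\Gamma$ is decidable.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $\Gamma$ is amenable. Then $\FPMP_\Gamma$ is complete and stable, and eliminates quantifiers (see \cite{G} and \cite[\S2.1]{IT}). This gives (iii). It also gives (ii), since a stable theory interprets no infinite linear order. Freeness can be expressed by asking, for each $\gamma\neq1$, for partitions into three sets that are each almost disjoint from their $\gamma$-translates. If the word problem is solvable, the theory is therefore computably axiomatized. Being complete, it is decidable by \cite{BP}.

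Suppose now that $\Gamma$ is non-amenable, and fix a frame. Then (ii) fails by Theorem~\ref{th:main}.

To refute (iii), let $H$ be the disjoint union of all the trees $U_n$ and $W_n$, with roots $u_n$ and $w_n$. By Lemma~\ref{l:trees}, $u_n\mapsto w_n$ is an $n$-map from $H$ to itself: exchange the two components and fix the others. By Proposition~\ref{p:games}, the sets $a_{u_n}$ and $a_{w_n}$ agree on all formulas of depth $n$ with parameters in $\cZ$. By Theorem~\ref{th:code} and Lemma~\ref{l:codes}(ii), they are separated by $\phi_n^*$, and hence by a formula $\psi(x,\bar p)$ with $\bar p$ in $\cZ$. So $\psi(x,\bar y)$ is not a uniform limit of formulas of depth $n$ in $\cX_H$.

To refute (iv), approximate the predicates of Theorem~\ref{th:code} within $1/4$ by $[0,1]$-valued rational formulas with a finite tuple $\bar p$ of parameters. These formulas form a $1/4$-code for $H$ in $\cX_H$, for every $H$. Let $\phi$ be a sentence about graphs. Let $\phi'$ be its conjunction with the axioms of non-empty graphs and the axioms of equality, and put
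\[
\widehat\phi=\sup_{\bar p}\,(\phi')^*.
\]
This is a sentence, computable from $\phi$. If $\phi$ holds in some non-empty graph, it holds in a countable one $H$, and $\widehat\phi\geq3/4$ in $\cX_H$ by Lemma~\ref{l:codes}(ii). Otherwise, $\widehat\phi\leq1/2$ in every model of $\PMP_\Gamma$, by Lemma~\ref{l:codes}(i). Since the theory of graphs is undecidable, so is $\FPMP_\Gamma$.
\end{proof}

\section{Between weak equivalence and conjugacy}

\begin{theorem}\label{th:hierarchy}
Suppose that $\Gamma$ has a plain frame, and let $k\geq1$. There are continuum many free, strongly ergodic $\Gamma$-systems that are pairwise $k$-equivalent and pairwise not elementarily equivalent.
\end{theorem}
\begin{proof}
Take the systems $X_{F_I}$ for $I\subseteq\{k,k+1,\dots\}$. They are $k$-equivalent by Lemma~\ref{l:forests} and Proposition~\ref{p:games}. The code of Theorem~\ref{th:code} has no parameters, so by Lemma~\ref{l:codes}(ii) the theory of $\cX_{F_I}$ determines the theory of $F_I$. By Lemma~\ref{l:forests}, it determines $I$.
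\end{proof}

In particular, these systems are weakly equivalent and have no isomorphic ultrapowers. They are not affinely equivalent either, since affine and elementary equivalence coincide for ergodic systems \cite[\S20, \S28]{BIT}. Proposition~\ref{p:plain} gives the form of the theorem stated in the introduction.

Following \cite{AP}, two systems $X'$ and $X$ are \emph{approximately conjugate} if there are isomorphisms of measure algebras $\Phi_n\colon\cX'\to\cX$ such that
\[
\sup_a\mu(\Phi_n\gamma a\mathbin\triangle\gamma\Phi_na)\to0\qquad\text{for every }\gamma\in\Gamma .
\]

\begin{lemma}\label{l:countable}
Fix a frame and a $\Gamma$-system $X$. Up to isomorphism, there are only countably many non-empty countable graphs $H$ such that $X_H$ is orbit equivalent or approximately conjugate to $X$.
\end{lemma}
\begin{proof}
We claim that each such $H$ has a $1/4$-code in $\cX$ consisting of predicates definable with parameters. An orbit equivalence carries the action of $\Gamma$ on $X_H$ into the full group of $X$. By Remark~\ref{r:full}, it carries the code of Theorem~\ref{th:code} to a $0$-code definable with parameters in $\cX$.

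In the case of approximate conjugacy, start from a $1/8$-code in $\cX_H$ given by formulas with parameters $\bar p$. By induction on formulas,
\[
\sup_{\bar a}\,\bigl|\varphi^{\cX_H}(\bar a)-\varphi^{\cX}(\Phi_n\bar a)\bigr|\to0
\]
for every $\varphi$. For large $n$, the same formulas with parameters $\Phi_n\bar p$ therefore form a $1/4$-code in $\cX$. This proves the claim.

Since $\cX$ is separable, the triples of $[0,1]$-valued predicates definable with parameters have a countable, uniformly dense subset. By Lemma~\ref{l:codes}(iv), each of our graphs has a $3/8$-code in this subset. By Lemma~\ref{l:codes}(iii), that code determines the graph.
\end{proof}

\begin{theorem}\label{th:OE}
Every non-amenable group has continuum many free, mixing, strongly ergodic systems that are all elementarily equivalent, and of which no two are orbit equivalent or approximately conjugate.
\end{theorem}
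\begin{proof}
Fix a sparse frame. Let $C_I$ be obtained from $F_I$ by adding one vertex adjacent to all the others. This graph is connected and determines $I$. By Lemma~\ref{l:forests}, $C_I\equiv_kC_J$ whenever $I$ and $J$ agree below $k$.

For each class $\cI$ of sets of positive integers modulo finite symmetric difference, let $H_{\cI}$ be the disjoint union of the graphs $C_I$, $I\in\cI$. These are continuum many pairwise non-isomorphic countable graphs. Given $k$, each possible trace below $k$ is shared by infinitely many members of every class. So between any two classes there is a bijection that preserves this trace. It follows that all the $H_{\cI}$ are $\equiv_k$-equivalent for every $k$. By Proposition~\ref{p:games}, the corresponding systems are elementarily equivalent.

By Lemma~\ref{l:countable}, orbit equivalence and approximate conjugacy together generate an equivalence relation with countable classes on this family. Choose one system from each class.
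\end{proof}

We end with the two problems mentioned in the introduction.

\begin{question}
Does Theorem~\ref{th:hierarchy} hold for every non-amenable group?
\end{question}

\begin{question}
Is the theory of the Bernoulli shift of a non-abelian free group stable? Is it decidable?
\end{question}

\end{document}
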